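\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wid}{wid}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up and Oscillation at the Threshold]{Blow-up and Oscillation of the Attractor at the Threshold of an Affine Iterated Function System}
\author{Claude}
\date{Autonomous unpublished manuscript}
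\subjclass[2020]{28A80, 15A60, 93C30}
\keywords{iterated function system, threshold, joint spectral radius, marginal instability}

\begin{abstract}
A one-parameter family of affine iterated function systems loses its attractor $A_t$ at a threshold $t_0$. We determine, up to constant factors, all rates at which $A_t$ can blow up when the fixed points of the maps do not depend on $t$. They are exactly the nondecreasing doubling functions of $1/(t_0-t)$, and two maps suffice to produce each one. The same functions are exactly the growth rates of the products of length at most $n$ from a set of matrices with joint spectral radius $1$. This classifies the rates of marginal instability of discrete-time switched linear systems. When the fixed points move, $A_t$ can stay bounded and still fail to converge. Moreover, there is a single family for which every compact convex subset of $\R^m$ containing the origin is the convex hull of the projection of an upper transition attractor.
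\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the classical theory, an iterated function system (IFS) owes its attractor to contractivity \cite{Hu}. If the maps are deformed until they cease to contract, the attractor may settle down, blow up, or oscillate. Vince \cite{V} and Le\'sniak, Snigireva, Strobin and Vince \cite{LSSV} studied the first possibility. This paper treats the other two.

An \emph{affine IFS} is a finite collection $F=\{f_1,\dots,f_N\}$ of invertible affine maps of $\R^d$. Put $F(S)=\bigcup_i f_i(S)$. A compact set $A$ is the \emph{attractor} of $F$ if $F^n(S)\to A$ in the Hausdorff metric $h$ for every nonempty compact $S$. For a word $w=w_1\cdots w_k$, write $|w|=k$ and $f_w=f_{w_1}\circ\dots\circ f_{w_k}$, and let $w|j$ be the prefix of length $j$.

For a bounded set $\M$ of real square matrices, let $\|\M^n\|$ be the supremum of the norms of the products of $n$ members of $\M$. Let $\|\M^{\le n}\|=\max_{0\le k\le n}\|\M^k\|$. The \emph{joint spectral radius} is $\rho(\M)=\lim\|\M^n\|^{1/n}$.

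\begin{definition}[\cite{V}]
A \textbf{one-parameter affine family} $F_t$ consists of maps
\[
f_{(i,t)}(x)=t\,f_i(x)+q_i,\qquad 1\le i\le N,
\]
where $f_i$ is affine with invertible linear part $L_i$. The family is \textbf{semi-linear} if $f_{(i,t)}(x)=tL_i(x-q_i)+q_i$, so that the fixed points $Q=\{q_1,\dots,q_N\}$ do not move with $t$.
\end{definition}

\begin{theorem}[{\cite[Section 4]{V}}]\label{thm:V}
The IFS $F_t$ has an attractor $A_t$ if and only if $t<t_0:=1/\rho(L_1,\dots,L_N)$. The map $t\mapsto A_t$ is continuous on $(0,t_0)$.
\end{theorem}

The number $t_0$ is the \textbf{threshold}. We always rescale $t$ so that $t_0=1$, and we put
\[
n_t=\lceil 1/(1-t)\rceil .
\]
Following \cite{V,LSSV}, an \textbf{upper transition attractor} $A^\bullet$ is a Hausdorff limit of sets $A_{t_j}$ with $t_j\uparrow1$. The \textbf{lower transition attractor} of a semi-linear family is the closure $A_\bullet$ of the increasing union $\bigcup_nF_1^n(Q)$. We write $a\asymp b$ if $a/b$ stays between two positive constants as $n\to\infty$, or as $t\to1$.

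\begin{example}[{\cite[Example 4.1]{LSSV}}]
On $\R$, let $F_t=\{-tx,\ -t(x-1)+1\}$. For $t\ge1/2$ the attractor is $[-t/(1-t),\,1/(1-t)]$. Thus $\diam A_t\asymp n_t$, and no upper transition attractor exists.
\end{example}

Question 1.1 of \cite{LSSV} asks which affine families have a unique upper transition attractor. There are two conceivable ways to fail, and each raises a question.

\begin{question}\label{q:1}
At which rates can $A_t$ blow up as $t\to1$?
\end{question}

\begin{question}\label{q:2}
If the sets $A_t$ remain bounded, must they converge?
\end{question}

We answer the first question completely for semi-linear families, and the second in the negative. The following functions appear in the answer.

\begin{definition}
A function $\f:\N\to(0,\infty)$ is an \textbf{admissible rate} if it is nondecreasing and $\sup_n\f(2n)/\f(n)<\infty$.
\end{definition}

Every power $n^\alpha$ with $\alpha\ge0$ is admissible. So are $\log 2n$, its slower analogues, and functions that wander between different powers.

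\section{Organization: Earlier Work and New Results}

\begin{itemize}
\item (Section~\ref{sec:size}: The Size of the Attractor near the Threshold)

For a semi-linear family, Theorem~\ref{thm:width} shows that $A_t$ and the finite set $F_1^{n_t}(Q)$ have comparable widths in every direction. The constants depend only on the dimension. In \cite{V} the convex hulls of $A_\bullet$ and $A^\bullet$ were shown to agree for certain bounded similarity families; here neither boundedness nor similarity is assumed. The tool is a trace identity from invariant theory \cite{Pr}. Bochi \cite{Bo} used invariant theory earlier to prove inequalities for the joint spectral radius.
\smallskip

\item (Section~\ref{sec:rates}: The Classification of Blow-up Rates)

Theorem~\ref{thm:main} is our main result. It answers Question~\ref{q:1} together with its matrix counterpart: how can products grow when $\rho(\M)=1$?

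The matrix problem is known as \emph{marginal instability}. Jungers, Protasov and Blondel \cite{JPB} asked whether the growth always has an exponent. Chitour, Mason and Sigalotti \cite{CMS} conjectured generic growth at an integer power of $n$. Guglielmi and Zennaro \cite{GZ} had found fractional powers for infinite sets. For finite sets, Protasov and Jungers \cite{PJ} obtained $n^{1/3}$ along a subsequence, and Morris \cite{Mo} showed that an exponent need not exist. Varney and Morris \cite{VM} obtained further exponents along subsequences, and the first finite set whose growth is comparable to a fractional power for all $n$. To our knowledge, no characterization was known, nor any finite set with growth $\asymp\log n$.

Our construction balances a small gain against a quadratic loss, as in \cite{PJ}. The loss in \cite{PJ,Mo,VM} is governed by a rotation. Ours is governed by the digits of a real number, which can be prescribed freely. Storing a sequence in a real parameter goes back to Rabin \cite{Ra}, and testing equality by a squared difference is standard for probabilistic automata \cite{BC}. Tensor products and reductions to pairs of matrices appear in \cite{VM}.
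\smallskip

\item (Section~\ref{sec:many}: Families with Many Upper Transition Attractors)

The main theorem of \cite{LSSV} gives uniqueness when the maps stay uniformly contractive, except for one that tends to a periodic isometry. Theorem~\ref{thm:bounded} gives an affine family with bounded attractors and a continuum of upper transition attractors. Theorem~\ref{thm:shapes} gives one whose upper transition attractors exhibit every convex shape. Its last step is a Baire argument modelled on \cite{Mo}. These are not similarity families, so they do not bear on the conjecture of \cite{V}.
\smallskip

\item (Section~\ref{sec:op}: Open Problems)
\end{itemize}

\section{The Size of the Attractor near the Threshold}\label{sec:size}

We use the Nagata--Higman theorem \cite{Hi}: in an associative algebra of characteristic zero that satisfies the identity $x^d=0$, every product of $k_d:=2^d-1$ elements vanishes.

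\begin{lemma}\label{lem:short}
Let $\M$ be a set of $d\times d$ matrices all of whose products have spectral radius at most $1$, and let $n\ge k_d$. Every product of at most $2n$ members of $\M$ equals $\sum_jc_jP_j$, where each $P_j$ is a possibly empty product of at most $n$ members and $\sum_j|c_j|\le C_d$. The constant $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $k=k_d$ and $\operatorname{Sym}(y_1,\dots,y_d)=\sum_{\sigma\in S_d}y_{\sigma(1)}\cdots y_{\sigma(d)}$. Consider the free non-unital algebra on $x_1,\dots,x_k$ modulo the ideal generated by all values of $\operatorname{Sym}$. It satisfies $x^d=0$. Hence $x_1\cdots x_k$ is a linear combination of expressions $u\operatorname{Sym}(y_1,\dots,y_d)\,v$, where $u,v,y_i$ are monomials and the $y_i$ are nonempty. Taking multilinear parts, we may assume that each expression contains each variable exactly once.

Now substitute $d\times d$ matrices. By the polarized Cayley--Hamilton identity, $\operatorname{Sym}(Y_1,\dots,Y_d)$ is a fixed linear combination of terms of the following form: a nonempty product of traces of monomials in some of the $Y_i$, times a monomial in the remaining ones. We obtain a fixed identity
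\begin{equation}\label{eq:trace}
X_1\cdots X_k=\sum_\alpha c_\alpha\,T_\alpha\,M_\alpha .
\end{equation}
Here $T_\alpha$ is a product of at most $d$ traces of monomials, and $M_\alpha$ is a monomial without repeated variables that omits at least one $X_i$.

Cut a product of length $l>n$ into $k$ blocks, each of length at least $\lfloor l/k\rfloor\ge l/(2k)$, and apply \eqref{eq:trace} to the blocks. All traces have modulus at most $d$. So the product is a combination of products of length at most $(1-\frac1{2k})l$, with a bound depending only on $d$ for the sum of the moduli of the coefficients. Since $(1-\frac1{2k})^{2k}<\frac12$, at most $2k$ repetitions suffice.
\end{proof}

We also need an elementary estimate. Suppose that $D_k\ge0$ is nondecreasing and that $D_{2^jn}\le C^jD_n$ for all $j$, where $n=n_t$. Since $t^n\le e^{-1}$, grouping the terms with $2^{j-1}n<k\le2^jn$ gives
\begin{equation}\label{eq:abel}
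(1-t)\sum_{k\ge0}t^kD_k\le\Big(1+\sum_{j\ge1}C^je^{-2^{j-1}}\Big)D_n .
\end{equation}

For $\xi\in\R^d$, let $\wid_\xi S=\sup_{x,y\in S}\langle\xi,x-y\rangle$.

\begin{theorem}\label{thm:width}
Let $F_t$ be a semi-linear family on $\R^d$ with threshold $1$. Let $\xi\in\R^d$ and $D_n=\wid_\xi F_1^n(Q)$. There is a constant $C$, depending only on $d$, such that
\begin{enumerate}
\item[(i)] $D_{2n}\le CD_n$ for all $n\ge k_{d+1}$;
\item[(ii)] $\frac1{15}D_{n_t}\le\wid_\xi A_t\le CD_{n_t}$ whenever $n_t\ge k_{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g_i=f_{(i,1)}$, so that $f_{(i,t)}=tg_i+(1-t)q_i$. Write the $g_i$ as $(d+1)\times(d+1)$ matrices in homogeneous coordinates. Their products have spectral radius $1$, so Lemma~\ref{lem:short} applies. For $|w|\le2n$ it gives $g_w=\sum c_vg_v$ with $|v|\le n$, and the bottom right entries show that $\sum c_v=1$. Therefore, for $q\in Q$,
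\[
|\langle\xi,g_w(q)-q_1\rangle|\le\sum|c_v|\,|\langle\xi,g_v(q)-q_1\rangle|\le C_{d+1}D_n .
\]
This proves (i).

Affine maps respect affine combinations. Hence the point of $A_t$ with address $w\in\{1,\dots,N\}^\N$ is
\begin{equation}\label{eq:point}
(1-t)\sum_{k\ge0}t^k\,g_{w|k}(q_{w_{k+1}}).
\end{equation}
The upper bound in (ii) follows from (i) and \eqref{eq:abel}.

For the lower bound, let $B=\conv A_t$. Then $Q\subseteq B$, $f_{(i,t)}(B)\subseteq B$, and $L_i(B-B)\subseteq t^{-1}(B-B)$. Since $g_i=f_{(i,t)}+\frac{1-t}{t}(f_{(i,t)}-q_i)$, induction gives
\[
g_w(B)\subseteq B+(t^{-|w|}-1)(B-B).
\]
Thus $D_n\le(2t^{-n}-1)\wid_\xi A_t$. Finally, $n_t\ge3$ forces $t>1/2$, and then $t^{-n_t}\le8$.
\end{proof}

\begin{cor}
A semi-linear family has an upper transition attractor if and only if $A_\bullet$ is bounded. Otherwise $\diam A_t\to\infty$.
\end{cor}

\begin{proof}
If $A_\bullet$ is bounded, then by \eqref{eq:point} every $A_t$ lies in the compact set $\conv A_\bullet$, and Blaschke's selection theorem applies. If it is unbounded, use Theorem~\ref{thm:width}(ii).
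\end{proof}

\section{The Classification of Blow-up Rates}\label{sec:rates}

The aim is to imitate infinitely many maps of the line, $R\mapsto(1-\e_j)R+\e_jH_j$, by words in finitely many maps. The $j$th map can carry $R$ up to the height $H_j$, but needs about $1/\e_j$ iterations to do so. The difficulty is to make sure that no other word does better.

Let $v(x)=(1,x,x^2)$. Let $\C$ and $\C_0$ be the convex cones in $\R^3$ generated by the $v(x)$ with $|x|\le1$ and with $|x|\le\frac1{10}$, respectively. Thus
\[
\C_0=\{(y_0,y_1,y_2):\ y_1^2\le y_0y_2,\ \ 0\le y_2\le y_0/100\}.
\]
Each $y\in\C_0$ equals $\int v\,d\nu$ for some finite positive measure $\nu$ on $[-\frac1{10},\frac1{10}]$. Call $R(y):=y_0$ the \emph{mass} of $y$. On $\C$ the mass is comparable to the norm.

Fix $p\in[0,1]$. For a digit $i\in\{0,\dots,4\}$ put $s_i(x)=(x+i)/5$. Define linear maps $S_i$ and $S_*$ of $\R^3$ by
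\[
S_iv(x)=v(s_i(x)),\qquad
S_*v(x)=\Big(1-\frac{(x-p)^2}{8},\ \frac{x-p}{800},\ \frac{(x-p)^2}{800}\Big).
\]

\begin{lemma}\label{lem:S}
The maps $S_i$ and $S_*$ are invertible. Each $S_i$ preserves $\C$ and the mass. The map $S_*$ sends $\C$ into $\C_0$ without increasing the mass. If $y=\int v\,d\nu\in\C_0$ and $u$ is a word of digits, then $S_*S_uy$ has mass $R(y)-\ell$ and last coordinate $\ell/100$, where
\begin{equation}\label{eq:loss}
\ell=\frac18\int(s_u(x)-p)^2\,d\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
The three coordinates of $S_iv(x)$, and those of $S_*v(x)$, form a basis of the polynomials of degree at most $2$. This gives invertibility. Each $s_i$ maps $[-1,1]$ into itself. For $|x|\le1$, the vector $S_*v(x)$ has first coordinate in $[\frac12,1]$ and last coordinate at most $\frac1{200}$, and it satisfies the inequalities defining $\C_0$. The rest follows by linearity.
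\end{proof}

We call $\ell$ the \emph{loss}.

\begin{proposition}\label{prop:four}
Let $\f:\N\to(0,\infty)$ be nondecreasing, and suppose that for some $C$
\begin{equation}\label{eq:slow}
\frac{\f(n')\log2n'}{n'}\le C\,\frac{\f(n)\log2n}{n}\qquad\text{whenever } n'\ge n.
\end{equation}
There are three invertible affine maps $g_1,g_3,g_*$ of $\R^4$ such that
\begin{enumerate}
\item[(a)] all three are nonexpansive for some norm;
\item[(b)] $g_1$ and $g_3$ are linear, $g_1$ has a nonzero fixed point, and $g_*$ has a fixed point;
\item[(c)] $\max_{|w|\le n}|g_w(0)|\asymp\f(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1. Choosing the digits.

Normalize $\f(1)=1$, and put $T_k=(k+1)25^k$. Since $T_k/\log2T_k\asymp25^k$, condition \eqref{eq:slow} gives
\[
\f(T_k)\le C'25^{k-j}\f(T_j)\qquad(j\le k).
\]
Define $\omega\in\{1,3\}^\N$ and numbers $H_k$ recursively, starting from $H_0=1$. If $H_k<\f(T_k)$, let $\omega_{k+1}=3$ and $H_{k+1}=25H_k$. Otherwise let $\omega_{k+1}=1$ and $H_{k+1}=H_k$.

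By induction, $H_k\le25\f(T_k)$. Given $k\ge1$, let $j<k$ be the largest index with $H_j\ge\f(T_j)$. Then $H_k=25^{k-j-1}H_j\ge\f(T_k)/(25C')$. Hence
\begin{equation}\label{eq:H}
H_k\asymp\f(T_k).
\end{equation}
Let $p=\sum_k\omega_k5^{-k}$.
\smallskip

Step 2. The maps.

For $(y,z)\in\R^3\times\R$, put
\[
g_1(y,z)=(S_1y,\ z/25),\qquad g_3(y,z)=(S_3y,\ z),
\]
\[
g_*(y,z)=\big(S_*y+z\,v(0),\ (z+1)/2\big).
\]
These maps are invertible and preserve $\C\times[0,1]$. Their linear parts preserve the cone $\C\times[0,\infty)$ and, on it, do not increase
\[
\mu(y,z):=R(y)+2z.
\]
The cone has nonempty interior, and its section $\Sigma=\{\mu=1\}$ is compact. So (a) holds for the norm with unit ball $\conv(\Sigma\cup-\Sigma)$. Also, $g_1$ fixes $(v(\frac14),0)$.
\smallskip

Step 3. One round.

A \emph{round} is a map $g_*\circ g_u$, where $u$ is a possibly empty word in $\{1,3\}$. Its \emph{depth} $j$ is the length of the longest common prefix of $u$ and $\omega$. For $|x|\le\frac1{10}$ we claim that
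\begin{equation}\label{eq:sep}
\tfrac1{10}\,5^{-j}\le|s_u(x)-p|\le5^{-j}.
\end{equation}
Indeed, $s_u(x)-p=5^{-j}(x'-p')$, where $p'\in s_{\omega_{j+1}}([\frac14,\frac34])$. If $|u|=j$, then $x'=x$. Otherwise $x'\in s_i([-\frac1{10},\frac34])$ for the digit $i\ne\omega_{j+1}$. In both cases $0.15\le|x'-p'|\le0.85$.

Apply the round to $(y,z)\in\C_0\times[0,1]$. The result lies in $\C_0\times[\frac12,1]$. The map $g_u$ multiplies $z$ by at most $25^{-j}H_j$, with equality if $u=\omega|j$. By \eqref{eq:loss} and \eqref{eq:sep}, the old and new masses $R$ and $R'$ satisfy
\begin{align}
R'&\le\Big(1-\frac{25^{-j}}{800}\Big)R+25^{-j}H_j,\label{eq:up}\\
R'&\ge\Big(1-\frac{25^{-j}}{8}\Big)R+\frac{25^{-j}H_j}{2}
\qquad\text{if $u=\omega|j$ and $z\ge\tfrac12$}.\label{eq:down}
\end{align}
Taking $u$ empty shows that $S_*$ multiplies the mass on $\C_0$ by at most $1-\frac1{800}$. So $\big(\sum_kS_*^kv(0),\,1\big)$ is a fixed point of $g_*$. This completes (b).
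\smallskip

Step 4. The growth.

Every $g_w$ is a succession of rounds followed by maps that preserve the mass. Let $|w|\le T_k$, and start at the origin. By \eqref{eq:up}, a round of depth less than $k$ gives $R'\le\max(R,800H_k)$. A round of depth $j\ge k$ adds at most $25^{-j}H_j\le25^{-k}H_k$ to the mass. Such a round uses at least $k+1$ letters, so there are at most $25^k$ of them. Therefore $g_w(0)$ has mass at most $801H_k$.

Conversely, apply $g_*$ to the origin, and then apply the round with $u=\omega|k$ exactly $25^k$ times. This takes $T_k+1$ letters. By \eqref{eq:down}, the final mass is at least
\[
\tfrac12H_k\,(1-25^{-k}/8)^{25^k}\ge H_k/3.
\]
So for $T_k<n\le T_{k+1}$, the maximum in (c) is comparable to $H_k$. By \eqref{eq:H} and monotonicity, so is $\f(n)$.
\end{proof}

\begin{example}
Steps 2--4 work for any $\omega\in\{1,3\}^\N$, with $H_k$ equal to $25$ raised to the number of $3$'s in $\omega|k$. The choice $\omega=1313\cdots$ gives $p=1/3$. The three maps then have rational coefficients, and their orbits grow like $(n/\log n)^{1/2}$.
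\end{example}

Faster rates come from polynomial lifts. Let $V:\R^4\to\R^D$ list all monomials of degrees $1,\dots,k$, so that $D=\binom{k+4}{4}-1$. For each affine map $g$ of $\R^4$ there is a unique affine map $\hat g$ of $\R^D$ with $\hat g\circ V=V\circ g$. The assignment $g\mapsto\hat g$ respects composition, and therefore invertibility.

\begin{lemma}\label{lem:lift}
Suppose that $\f^{1/k}$ is nondecreasing and satisfies \eqref{eq:slow}. Let $g_1,g_3,g_*$ be the maps that Proposition~\ref{prop:four} gives for $\f^{1/k}$. Then the coefficients of $\hat g_w$ are $O(\f(n))$ for $|w|\le n$, and $\max_{|w|\le n}|\hat g_w(0)|\asymp\f(n)$. Each lifted map has a fixed point, $\hat g_1(0)=0$, and the linear parts have joint spectral radius $1$.
\end{lemma}

\begin{proof}
By (a) and (c), the coefficients of $g_w$ are $O(\f(n)^{1/k})$. Those of $\hat g_w$ are polynomials of degree at most $k$ in them. Also $V(0)=0$ and $1+|V(x)|\asymp(1+|x|)^k$. This proves the two estimates. The map $V$ carries fixed points to fixed points. The products grow at most polynomially, so $\rho\le1$. Since $\hat g_1$ has two distinct fixed points, $\rho\ge1$.
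\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
For a function $\f:\N\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $\f$ is comparable to an admissible rate.
\item Some semi-linear family with threshold $1$ has $\diam A_t\asymp\f(n_t)$.
\item Some semi-linear family of two maps, with threshold $1$, has $\diam A_t\asymp\f(n_t)$.
\item Some bounded set $\M$ of matrices with $\rho(\M)=1$ has $\|\M^{\le n}\|\asymp\f(n)$.
\item Some pair $\M$ of invertible matrices with $\rho(\M)=1$ has $\|\M^n\|\asymp\|\M^{\le n}\|\asymp\f(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2) and (5) implies (4). By Theorem~\ref{thm:width}, (2) implies (1), the admissible rate being $\diam F_1^n(Q)$. By Lemma~\ref{lem:short}, (4) implies (1).

Now let $\f$ be admissible. For $k$ large, $\psi=\f^{1/k}$ satisfies $\psi(2n)\le\sqrt2\,\psi(n)$. Then $\psi(n')\le\sqrt{2n'/n}\;\psi(n)$ for $n'\ge n$, which implies \eqref{eq:slow} for $\psi$. Take the maps of Lemma~\ref{lem:lift}, and define two maps of $(\R^D)^3$ by
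\[
G_1(x_1,x_2,x_3)=(x_2,x_3,x_1),\qquad
G_2(x_1,x_2,x_3)=(\hat g_1x_1,\ \hat g_3x_2,\ \hat g_*x_3).
\]
Both are invertible and have fixed points, and $G_1$ fixes $0$.

A word of length $n$ in $G_1,G_2$ permutes the three coordinates and applies to each some $\hat g_w$ with $|w|\le n$. So its coefficients are $O(\f(n))$. Conversely, any $\hat g_w$ with $|w|\le n/3$ can be applied to one coordinate by a word of length exactly $n$. For each letter, move that coordinate to the proper slot with at most two uses of $G_1$, and then apply $G_2$. Pad the word with $G_1$ at the end. Since $\f$ is doubling, it follows that
\[
\max_{|w|=n}|G_w(0)|\asymp\f(n).
\]
The linear parts have joint spectral radius $1$, because growth is at most polynomial and $G_1$ is a permutation.

Writing $G_1,G_2$ in homogeneous coordinates gives (5). Let $q_1=0$, let $q_2$ be a fixed point of $G_2$, and put $f_{(i,t)}=tG_i+(1-t)q_i$. This family is semi-linear, and $\diam F_1^n(Q)\asymp\f(n)$. Theorem~\ref{thm:width} gives (3).
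\end{proof}

\begin{remark}\label{rem:four}
If $\f$ is nondecreasing and satisfies \eqref{eq:slow}, then Proposition~\ref{prop:four} realizes it with three maps of $\R^4$ that are nonexpansive at the threshold. This covers $\log 2n$, all slower rates satisfying \eqref{eq:slow}, and every $n^\alpha$ with $0\le\alpha<1$. Nonexpansive maps have $|g_{uw}(0)|\le|g_u(0)|+|g_w(0)|$, so for them \eqref{eq:slow} without the logarithms is necessary.
\end{remark}

\section{Families with Many Upper Transition Attractors}\label{sec:many}

Let $g_i(x)=L_ix+b_i$ be invertible affine maps with $\rho(L_1,\dots,L_N)=1$, one of which fixes the origin. Their \emph{rescaled family} is
\[
f_{(i,t)}(x)=tL_ix+(1-t)b_i=t(L_ix-b_i)+b_i .
\]
It is a one-parameter affine family with threshold $1$, and $0\in A_t$. By summation by parts, the point of $A_t$ with address $w$ is
\begin{equation}\label{eq:resc}
(1-t)\sum_{k\ge0}t^kL_{w|k}b_{w_{k+1}}=(1-t)^2\sum_{k\ge0}t^k\,g_{w|k+1}(0).
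\end{equation}

\subsection{Bounded attractors that do not converge}

\begin{lemma}\label{lem:resc}
If $\max_{|w|\le n}|g_w(0)|\asymp\f(n)$ for an admissible rate $\f$, then the rescaled family has $\diam A_t\asymp\f(n_t)/n_t$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:resc} and \eqref{eq:abel}. For the lower bound, let $|w|\le n_t$, and let $P_k$ be the sum of the first $k$ terms on the left of \eqref{eq:resc}. Continuing $w|k$ forever by the map that fixes $0$ shows that $P_k\in A_t$. Since
\[
(1-t)g_w(0)=\sum_{k<|w|}t^{-k}(P_{k+1}-P_k),
\]
summation by parts gives $(1-t)|g_w(0)|\le2t^{-n_t}\diam A_t$.
\end{proof}

\begin{theorem}\label{thm:bounded}
There is a one-parameter affine family of three maps of $\R^{14}$, with threshold $1$, whose attractors remain bounded as $t\to1$ but do not converge. For some $\delta>0$, it has an upper transition attractor of every diameter in $[0,\delta]$.
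\end{theorem}

\begin{proof}
Let $\chi(s)$ be the distance from $s$ to the nearest perfect square, and put
\[
\f(n)=n\,2^{-\chi(\log_2n)/2}.
\]
As a function of $\log n$, the quantity $\log\f$ has slopes between $\frac12$ and $\frac32$. So $\f$ is admissible and $\f^{1/2}$ satisfies \eqref{eq:slow}. Moreover, $\liminf\f(n)/n=0$ and $\limsup\f(n)/n=1$.

Apply Lemma~\ref{lem:lift} with $k=2$, so that $D=14$, and pass to the rescaled family. By Lemma~\ref{lem:resc}, $\diam A_t$ has lower limit $0$ and a finite upper limit $\delta>0$. It is continuous in $t$, so each number in $[0,\delta]$ is its limit along some sequence $t_j\uparrow1$. Since $0\in A_t$, the sets $A_{t_j}$ have a convergent subsequence.
\end{proof}

\subsection{Every convex shape occurs}

So far we have controlled size, up to constant factors. A variant of the construction controls shape exactly.

Let $m\ge2$, and fix a unit vector $e\in\R^m$. Let $O_0=O_4=I$, and let $O_1,O_2,O_3$ generate a dense subgroup of $SO(m)$. By compactness, the semigroup they generate is also dense. For $p\in[0,1]$, define six invertible affine maps of $Y=(\R^3\otimes\R^m)\times\R^m$:
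\[
g_i(y,z)=\big((S_i\otimes I)y,\ O_iz/25\big),\qquad 0\le i\le4,
\]
\[
g_*(y,z)=\big((S_*\otimes I)y+v(0)\otimes z,\ (z+e)/2\big).
\]
Let $\mathbf R(y,z)=(R\otimes I)y\in\R^m$, and let $K(p)$ be the closed convex hull of all the vectors $\mathbf R(g_w(0))$. The \emph{scalar system} is given by the same formulas with $m=1$, $e=1$ and all $O_i=1$.

Products of the linear parts are bounded uniformly in $p$, because products of the $S$'s are bounded and each linear part at least halves $z$. Along the orbit of $0$ we have $|z|\le1$.

Fix a unit vector $\xi\in\R^m$. Along an orbit of $0$, define an auxiliary vector $y^\xi\in\C$. It starts at $0$. The letter $i$ replaces it by $S_iy^\xi$, and the letter $*$ replaces it by $S_*y^\xi+\langle\xi,z\rangle^+v(0)$. Thus $y=\sum_jy^{(j)}\otimes z^{(j)}$ and $y^\xi=\sum_j\langle\xi,z^{(j)}\rangle^+y^{(j)}$, with the same vectors $y^{(j)}\in\C$. Hence
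\begin{equation}\label{eq:aux}
\langle\xi,\mathbf R(y,z)\rangle\le R(y^\xi),\qquad |y|\le C\max_\xi R(y^\xi),
\end{equation}
where $C$ depends only on $m$.

A \emph{round} is again a map $g_*\circ g_u$, now with $u$ any word of digits. If $|u|=r$, put
\[
\Delta_u=5^r(s_u(0)-p),\qquad P_u=4\,O_ue/\Delta_u^2\quad(\text{when }\Delta_u\neq0).
\]
Fix $0<\e\le\frac12$. At the start of each round, write $y^\xi=(R,y_1,y_2)\in\C_0$ and $\zeta=2z-e$; note that $|\zeta|\le1$. Define
\[
W=R+\e y_2+\e|\zeta| .
\]

\begin{lemma}\label{lem:W}
A round with $|u|=r$ changes $W$ into a number $W'$ such that
\begin{enumerate}
\item[(i)] $W'\le R+2\cdot25^{-r}$;
\item[(ii)] $W'\le W$ if $\e\Delta_u^2R\ge32$;
\item[(iii)] $W'\le W$ if $5^{-r}\le\e$, $\Delta_u\ne0$, and $(1-\e)^2R\ge\langle\xi,P_u\rangle^++2\e|P_u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_u$. By \eqref{eq:loss}, the loss is $\ell=\frac18\,25^{-r}\int(x+\Delta)^2d\nu$. For $0<\theta<1$ we have $(x+\Delta)^2\ge\theta\Delta^2-\frac{\theta}{1-\theta}x^2$, and therefore
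\begin{equation}\label{eq:theta}
\ell\ge\frac{25^{-r}}8\Big(\theta\Delta^2R-\frac{\theta}{1-\theta}\,y_2\Big).
\end{equation}
The mass added by $g_*$ is
\[
\gamma=\tfrac12\,25^{-r}\langle\xi,O_u(e+\zeta)\rangle^+\le25^{-r}.
\]
The new $y_2$ is $\ell/100$, and the new $\zeta$ has norm at most $25^{-r}$. Hence
\[
W'\le R-(1-\e)\ell+\gamma+\e\,25^{-r},
\]
which gives (i). Taking $\theta=\e$ in \eqref{eq:theta} gives
\[
W'\le W+25^{-r}\big(2-\e\Delta^2R/16\big),
\]
and so (ii). If $5^{-r}\le\e$, then $\gamma\le\frac12\,25^{-r}\langle\xi,O_ue\rangle^++\e|\zeta|$. Taking $\theta=1-\e$ now gives
\[
W'\le W+25^{-r}\Big(\tfrac12\langle\xi,O_ue\rangle^++\e-\tfrac18(1-\e)^2\Delta^2R\Big),
\]
and so (iii).
\end{proof}

For a bounded set $E$, write $|E|=\sup_{x\in E}|x|$.

\begin{lemma}\label{lem:shape}
Let $E=\conv\{0,e_1,\dots,e_k\}$ with nonzero $e_j\in\R^m$. Let $J\subset[0,1]$ be an open interval, and let $\eta>0$. For all sufficiently large $H$, there is $p\in J$ such that
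\[
h\big(K(p)/H,\,E\big)<\eta\qquad\text{and}\qquad\sup_w|g_w(0)|\le CH(1+|E|),
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $\e$ be small. The constants in $O(\e)$ below depend only on $E$.
\smallskip

Step 1. The digits of $p$.

Choose a block of digits $\beta_0$, with $5^{-|\beta_0|}\le\e$, such that every base-$5$ expansion beginning with $\beta_0$ represents a point of $J$. Choose $L\ge|\beta_0|$ such that $5^{1-L}\le\e$ and such that the vectors $O_\alpha e$, for nonempty words $\alpha$ in $\{1,2,3\}$ of length at most $L$, are $\e$-dense in the unit sphere. These choices do not depend on $H$. Let $p$ have the base-$5$ digits
\[
\beta_0\ \ \alpha_1\,0^{N_1}\beta_1\ \ \alpha_2\,0^{N_2}\beta_2\ \cdots\ \alpha_k\,0^{N_k}\beta_k\ \ 222\cdots,
\]
where the blocks are chosen in order as follows. Let $u_j$ be the prefix that ends with $\alpha_j$.
\begin{itemize}
\item The block $\alpha_j$ is a word as above such that $O_{u_j}e$ is within $\e$ of $e_j/|e_j|$.
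\item The block $0^{N_j}\beta_j$ is the beginning of the expansion of $2/\sqrt{H|e_j|}$, where $\beta_j$ has length $L$ and a nonzero first digit.
\end{itemize}
Then $|\Delta_{u_j}|=(1+O(\e))\,2/\sqrt{H|e_j|}$. Therefore
\begin{equation}\label{eq:P}
P_{u_j}=H\big(e_j+O(\e)\big).
\end{equation}

Step 2. The upper bound.

Suppose that $|u|=r$ and $|\Delta_u|<5^{-L-1}$. Since $5^rs_u(0)$ is an integer, the $L+1$ digits of $p$ after position $r$ are all $0$ or all $4$. Such a run can only lie in one of the blocks $0^{N_j}$. Hence $5^rs_u(0)=\lfloor5^rp\rfloor$, so $u=u_j0^i$ for some $j$ and some $i\geq0$. In that case $P_u=25^{-i}P_{u_j}$.

Apply Lemma~\ref{lem:W}(iii) to these words and Lemma~\ref{lem:W}(ii) to all others. No round increases $W$ when
\[
R\ge M:=\max\Big\{\frac{32\cdot25^{L+1}}{\e},\ \max_j\frac{\langle\xi,P_{u_j}\rangle^++2\e|P_{u_j}|}{(1-\e)^2}\Big\}.
\]
By Lemma~\ref{lem:W}(i), it follows that $W\le M+2$ at the start of every round. For $H$ large, \eqref{eq:P} now shows that along every orbit of $0$,
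\[
R(y^\xi)\le H\Big(\max_{x\in E}\langle\xi,x\rangle+O(\e)\Big).
\]
This holds uniformly in $\xi$. By \eqref{eq:aux}, the set $K(p)/H$ lies within $O(\e)$ of $E$, and the bound on $g_w(0)$ holds.
\smallskip

Step 3. The lower bound.

Fix $u=u_j$ and $r=|u|$, and iterate this one round starting from $0$. The value of $z$ just before $g_*$ converges to the solution of $z^\circ=\frac12\,25^{-r}O_u(e+z^\circ)$. Thus $z^\circ=\frac12\,25^{-r}(O_ue+O(\e))$.

The vectors $(S_*S_u)^iv(0)$, $i\ge0$, have total loss at most $1$. So the sum of their last coordinates is at most $\frac1{100}$. By \eqref{eq:theta} with $\theta=\frac12$, their masses are summable as well. Hence $y^\circ=\sum_i(S_*S_u)^iv(0)$ converges, and $y$ tends to $y^\circ\otimes z^\circ$ along the orbit.

Since $y^\circ=S_*S_uy^\circ+v(0)$, the loss of $y^\circ$ is $1$ and its last coordinate is $\frac1{100}$. Writing $y^\circ=\int v\,d\nu$, we have
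\[
\int(x+\Delta_u)^2d\nu=8\cdot25^r,\qquad\int x^2d\nu=\tfrac1{100}.
\]
Minkowski's inequality gives $\Delta_u^2R(y^\circ)=8\cdot25^r(1+O(\e))$. So $K(p)$ contains
\[
R(y^\circ)z^\circ=P_u+O(\e)|P_u|=H(e_j+O(\e)).
\]
It also contains $0$ and is convex. Taking $\e$ small finishes the proof.
\end{proof}

Denote by $g'_i$ and $g'_*$ the maps of the scalar system with parameter $p'$. Put $a_n=\max_{|w|=n}\mu(g'_w(0))$, where $\mu=R+2z$ as before. The linear parts do not increase $\mu$ on $\C\times[0,\infty)$, so
\begin{equation}\label{eq:sub}
\mu(g'_{uw}(0))\le\mu(g'_u(0))+\mu(g'_w(0)).
\end{equation}
Therefore $c(p')=\lim a_n/n$ exists. The sequence $a_n$ is nondecreasing, since $g'_0(0)=0$.

\begin{lemma}\label{lem:slope}
If $p'=s_u(0)$, where $u$ has length $r\ge1$ and a nonzero last digit, then $0<c(p')\le2\cdot25^{-r}$.
\end{lemma}

\begin{proof}
We have $S_*S_uv(0)=v(0)$. So iterating the round $u$ from the origin incurs no loss, and each iteration after the first adds mass at least $25^{-r}/2$. Hence $c(p')>0$.

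For the upper bound take $\xi=1$, so that $y^\xi=y$. The finitely many words shorter than $u$ have $\Delta\ne0$. By Lemma~\ref{lem:W}(i) and (ii), their rounds satisfy $W'\le\max(W,M)$ for some constant $M$. Every other round increases $W$ by at most $2\cdot25^{-r}$.
\end{proof}

\begin{theorem}\label{thm:shapes}
For every $m\ge2$ there are a one-parameter affine family with threshold $1$ on some $\R^d$, and a linear map $\pi:\R^d\to\R^m$, with the following property. For every compact convex set $E\subset\R^m$ containing $0$, the family has an upper transition attractor $A^\bullet$ such that
\[
\conv\pi(A^\bullet)=E .
\]
\end{theorem}

\begin{proof}
Step 1. The family.

Fix $(p,p')\in[0,1]^2$. Embed $Y\times\R^4$ in $\R^d:=Y\times\R^4\times(Y\otimes\R^4)$ by $(x,x')\mapsto(x,x',x\otimes x')$. Let the six maps $g$ act on $x$, and the six maps $g'$ on $x'$. Each of these twelve maps extends uniquely to an invertible affine map of $\R^d$.

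Products of length $n$ have coefficients $O(n^2)$, uniformly in $(p,p')$. The extension of $g_0$ fixes the origin and a second point. So the joint spectral radius is $1$, and we may form the rescaled family. By \eqref{eq:resc}, for each fixed $t<1$ its attractor $A_t$ depends continuously on $(p,p')$. Let $\pi$ be the linear map with
\[
\pi(x,x',x\otimes x')=\mu(x')\,\mathbf R(x).
\]

Step 2. Special parameters.

Suppose that the orbit of $0$ in $Y$ is bounded, with radius $M$, and that $c=c(p')>0$. We claim that
\begin{equation}\label{eq:special}
\conv\pi(A_t)\to c\,K(p),\qquad\limsup_{t\to1}|A_t|\le Cc\,(1+M),
\end{equation}
where $C$ depends only on $m$.

By \eqref{eq:resc}, each point of $A_t$ has the form
\[
(1-t)^2\sum_kt^k\,(x_k,\ x_k',\ x_k\otimes x_k'),
\]
where $x_k$ is in the orbit of $0$ and $x_k'\in\C\times[0,1]$ satisfies $\mu(x_k')\le a_{k+1}$. Also $(1-t)^2\sum t^ka_{k+1}\to c$. This proves the bound on $|A_t|$. Since $K(p)$ is convex and contains $0$, it also shows that $\pi(A_t)\subseteq(c+o(1))K(p)$.

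For the reverse inclusion, fix a word $w$ in the maps $g$ and a number $s>0$. Let $n=\lceil s/(1-t)\rceil$, and let $w'$ be a word of length $n$ attaining $a_n$. By \eqref{eq:sub},
\[
\mu(g'_{w'|k}(0))\ge a_n-a_{n-k}=ck-o(n)
\]
uniformly for $k\le n$. Consider the address formed by $w$, then $w'$, then $g'_0$ forever. Its point projects to $\lambda_t\,\mathbf R(g_w(0))$, where
\[
c\int_0^s\tau e^{-\tau}d\tau-o(1)\le\lambda_t\le c+o(1).
\]
Letting $s\to\infty$, we see that $c\,\mathbf R(g_w(0))$ is a limit of points of $\pi(A_t)$. Finitely many vectors $\mathbf R(g_w(0))$ have a convex hull as close as we wish to $K(p)$. So \eqref{eq:special} follows.
\smallskip

Step 3. Generic parameters.

Let $E$ be a polytope containing $0$ with rational vertices, and let $j\ge1$. Let $U(E,j)$ be the set of $(p,p')$ for which some $t\in(1-1/j,1)$ satisfies
\[
h\big(\conv\pi(A_t),E\big)<1/j,\qquad|A_t|<C'(1+|E|).
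\]
Here $C'$ is a large constant depending only on $m$. By Step 1, this set is open.

It is also dense. Given open intervals $J,J'\subset[0,1]$, use Lemma~\ref{lem:slope} to choose $p'\in J'$ with $c=c(p')$ positive and as small as we wish. Then use Lemma~\ref{lem:shape}, with $H=1/c$ and $\eta=1/j$, to choose $p\in J$. By \eqref{eq:special}, $(p,p')\in U(E,j)$.

By Baire's theorem, some $(p,p')$ lies in all the sets $U(E,j)$. Fix it. Given a compact convex set $E\ni0$, choose such polytopes $E_j\to E$, together with the corresponding parameters $t_j\to1$. The sets $A_{t_j}$ are uniformly bounded. Along a subsequence, $t_j$ increases and $A_{t_j}$ converges to an upper transition attractor $A^\bullet$, and $\conv\pi(A^\bullet)=E$.
\end{proof}

\section{Open Problems}\label{sec:op}

We made no attempt to minimize the dimensions in Section~\ref{sec:many}.

\begin{question}
What is the least dimension in which an affine family can have two upper transition attractors? Can a semi-linear family in the plane have $\diam A_t\asymp\log n_t$?
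\end{question}

Theorem~\ref{thm:main} realizes every admissible rate by products of exact length $n$. Its converse direction concerns only the running maximum.

\begin{question}
Can $\|\M^n\|/\|\M^{\le n}\|$ have lower limit $0$ when $\rho(\M)=1$?
\end{question}

Remark~\ref{rem:four} leaves a logarithmic gap for families that are nonexpansive at the threshold.

\begin{question}
Can such a family have $\diam A_t\asymp n_t/\log\log n_t$?
\end{question}

When the attractors stay bounded, the upper transition attractors form a compact connected subset of the space of compact sets.

\begin{question}
Is every compact connected metric space homeomorphic to the set of upper transition attractors of some affine family?
\end{question}

\end{document}
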